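\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bker}{\mathbf{ker}}
\newcommand{\Rell}{R^{\mathrm{ell}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\DeclareMathOperator{\Spec}{Spec}
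\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[$G$-theory of orbifolds]{$G$-theory of orbifolds and equivariant $K$-theory with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the $G$-theory of a tame orbifold, and of all its base changes, with that of its extended quotient, at every prime not dividing the orders of the local fundamental groups of the latter. If the coarse space is smooth, we list the excluded primes, show that it is enough to invert them, and show that each of them must be inverted. This decomposes the equivariant $K$-theory of a smooth variety with no condition on the branch divisor.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$, of order invertible in the ground field, acts faithfully on a smooth variety $X$ with quotient $Y$. We ask when the equivariant $K$-theory of $X$ is a direct sum of non-equivariant groups. The case of curves goes back to \cite{EL}. Dhillon and Kobyzev treated higher dimensions under two hypotheses: $Y$ is regular, and the branch divisor $D_1+\dots+D_n$ has simple normal crossings. If $r_l$ is the ramification index along $D_l$, then by \cite[Theorem 5.1]{DK}
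\begin{equation}\label{e:DK}
K_i^G(X)\cong\bigoplus_{I\subset\{1,\dots,n\}}G_i\Big(\bigcap_{l\in I}D_l\Big)^{\oplus\prod_{l\in I}(r_l-1)} .
\end{equation}
They deduce this from the same formula for the $G$-theory of a root stack over a noetherian scheme \cite[Theorem 3.32]{DK}. Their hypotheses force all stabilizers to be abelian. However, the schemes on the right of \eqref{e:DK} make up the \emph{extended quotient} $Z=\coprod_{[g]}X^g/C(g)$, where $[g]$ runs over the conjugacy classes and $C(g)$ is the centralizer. So \eqref{e:DK} says that
\begin{equation}\label{e:main}
K_i^G(X)\cong G_i(Z),
\end{equation}
and this makes sense for any action.

Two ways of going further have been explored. The first is to change the coefficients. Vistoli \cite{V2} decomposes $K^G_i(X)$ for any action after inverting $|G|$, and his theorem gives \eqref{e:main} once roots of unity are also adjoined to the coefficients. See \cite{T}, \cite{VV} and \cite{TV} for generalizations. These results give no information at the primes dividing the orders of the stabilizers.

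The second is to decompose the derived category. For root stacks this was done in \cite{IU}, \cite{BLS} and \cite{SST}. Polishchuk and Van den Bergh \cite{PV} conjectured a semiorthogonal decomposition implying \eqref{e:main} whenever $Z$ is smooth, and constructed it for several families of groups. Further cases are in \cite{IN} and \cite{Kr}, and \cite{P} gives a counterexample to the literal statement. But $Z$ is often singular even when $Y$ is smooth, for instance for Weyl groups of types $D$ and $E$. Singular $Z$ are allowed in \cite{BGLL}, where, under conditions on the stabilizers, the analogue of \eqref{e:main} is proved as an equality in the Grothendieck ring of dg-categories.

In this paper both hypotheses of \cite{DK} are removed. The variety $Z$ has quotient singularities. Let $b$ be the product of the primes dividing the orders of its local fundamental groups. Our first result, Theorem \ref{t:main}, is the following.
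\begin{quote}\itshape
For every faithful action, \eqref{e:main} holds after localizing at any prime $p\nmid b$. If $Y$ is smooth, it holds with coefficients in $\ZZ[1/b]$, whatever the branch divisor.
\end{quote}
We prove this for every orbifold $\sX$ with coarse space $Y$, and for the $G$-theory of $\sX\times_YT$ for every noetherian $Y$-scheme $T$. In this form it also extends the formula for root stacks over singular varieties.

The second result makes $b$ explicit. When $Y$ is smooth the stabilizers are reflection groups, and their irreducible factors contribute the following primes to $b$ (Theorem \ref{t:table}).
\begin{equation}\label{e:table}
\begin{array}{l|l}
\text{irreducible factor}&\text{primes}\\ \hline
G(m,e,3)&\text{those dividing }e/\gcd(e,2)\\
G(m,e,n),\ n\ge4&\text{those dividing }e\\
G_{27}&3\\
G_{29},\ G_{31},\ E_6,\ E_7,\ E_8&2\\
G_{33},\ G_{34}&2,\ 3\\
\text{all others}&\text{none}
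\end{array}
\end{equation}
Thus for real reflection groups it is always enough to invert $2$. When $Y$ is singular, the only further primes are those dividing the index in a stabilizer of the subgroup generated by its reflections (Proposition \ref{p:bound}).

The third result, Theorem \ref{t:sharp}, says that for smooth $Y$ the ring $\ZZ[1/b]$ is optimal. At a prime dividing $b$ the decomposition fails for some $T$, and no other finite $Y$-scheme in place of $Z$ repairs it.

Two limitations should be stated. We work over an algebraically closed field, whereas \cite{DK} allows more general bases. For singular $Y$ we treat one prime at a time; we prove neither that a single isomorphism over $\ZZ[1/b]$ exists nor that $b$ is optimal.

Our method is to build an invertible correspondence over larger and larger open subsets of $Y$. It shows that the $p$-local $K$-theory of a smooth stack is governed by its fibres over the points of $Y$ (Theorem \ref{t:compare}). Correspondences over a base come from \cite{CG} and \cite{CH}, and were used for orbifolds in \cite{TV}. The induction is modelled on the role of intersection forms in the decomposition theorem \cite{dCM} and in the theory of parity sheaves \cite{JMW}. The form that occurs here is the elliptic pairing of \cite{R}. The group-theoretic input, Proposition \ref{p:normalizer}, is a version of the conditions isolated in \cite[Theorem A]{BGLL}. The computation of \eqref{e:table} is close to the study of normalizers of parabolic subgroups in \cite{H} and \cite{MT}.

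The paper is arranged as follows. Section \ref{s:corr} contains the categorical tools. In section \ref{s:Z} we attach an object to the singular variety $Z$. Section \ref{s:refl} is about reflection groups. The main theorems are proved in section \ref{s:main}, and section \ref{s:equi} gives the application to equivariant $K$-theory and some examples.

\section*{Notations and conventions}
\begin{tabular}{cl}
$k$ & an algebraically closed field\\
$\Lambda$ & a subring of $\QQ$; we write $M_\Lambda=M\otimes\Lambda$\\
$\sA_T$ & the fibre product $\sA\times_YT$\\
$R(H)$ & the representation ring of $H$ over $k$\\
$\Irr H$, $\Cl H$ & the irreducible representations and the conjugacy classes\\
$\Ell H$ & for $H\subset\GL(V)$, the classes of elements $g$ with $V^g=0$\\
$N(H)$ & the normalizer of $H$ in $\GL(V)$
\end{tabular}

\medskip
A \emph{smooth stack} is a smooth separated Deligne--Mumford stack of finite type over $k$, whose stabilizers have order invertible in $k$ and whose coarse space is a scheme. An \emph{orbifold} is a connected smooth stack with trivial generic stabilizer.

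Linear groups called $H$ or $W$ are finite of order invertible in $k$, and characters are Brauer characters. A \emph{reflection} is an element whose fixed space is a hyperplane. Such a group lifts to a complex linear group with the same character, and the normalizers of the two induce the same automorphisms. We may therefore use the Shephard--Todd classification. We also use the Chevalley--Shephard--Todd theorem and Steinberg's theorem that parabolic subgroups are generated by reflections; see \cite{LT}.

\section{Localization via correspondences}\label{s:corr}

\subsection{Correspondences over a base}

Fix a separated $k$-scheme $Y$ of finite type. A \emph{$Y$-stack} is a smooth stack $\sA$ over $Y$ whose coarse space is finite over $Y$, with separable residue field extensions.

Let $y\in Y$ be a point, not necessarily closed. Write $F$ for its residue field, $F^s$ for a separable closure and $\Gamma_y$ for the Galois group. The reduced fibre $\sA_y$ is a disjoint union of gerbes over finite separable extensions of $F$. Over $F^s$ it becomes a disjoint union of classifying stacks. Let $\psi$ be a simple coherent sheaf on this union and $F_\psi$ the fixed field of its stabilizer in $\Gamma_y$. The obstruction to descending $\psi$ to $F_\psi$ is a Brauer class, whose index we denote by $m(\psi)$. Thus $\psi^{\oplus m}$ descends exactly when $m(\psi)$ divides $m$. The group $G_0(\sA_y)$ embeds in $G_0(\sA_y\otimes_FF^s)$, with a basis consisting of the sums over the Galois orbits, each multiplied by its index.

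\begin{definition}
A $Y$-stack is \emph{split} if all the indices $m(\psi)$, for all $y\in Y$, are invertible in $\Lambda$.
\end{definition}

\begin{lemma}\label{l:index}
For a gerbe over a field containing $k$, with stabilizer of order $n$, every prime factor of $m(\psi)$ divides $n$.
\end{lemma}

\begin{proof}
If $\beta$ is the obstruction for $\psi$, then $n\dim(\psi)\beta$ is the obstruction for $(\det\psi)^{\otimes n}=1$, so it vanishes. Now $\dim\psi$ divides $n$, and the period and the index have the same prime factors.
\end{proof}

For split $Y$-stacks put
\[
\Hom(\sA,\sB)=G_0(\sA\times_Y\sB)_\Lambda .
\]
By d\'evissage, $G_0(\sA\times_Y\sB)$ is the Grothendieck group of perfect complexes on $\sA\times_k\sB$ supported on $\sA\times_Y\sB$. Composition is the convolution $p_{13*}(p_{12}^*(-)\otimes p_{23}^*(-))$. It is defined because $p_{13}$ is proper on the supports and the stacks are tame. We get an additive category, and we denote its idempotent completion by $\bM(Y)$. There are restriction functors to open subsets of $Y$.

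Let $T$ be a noetherian $Y$-scheme. The $G$-theory of $\sA_T$ is the $K$-theory of bounded coherent complexes on $\sA\times_kT$ supported on $\sA_T$. Convolution with a perfect kernel is an exact functor on such complexes. So $\sA\mapsto G_i(\sA_T)_\Lambda$ extends to an additive functor $G_i(-;T)$ on $\bM(Y)$. In particular
\[
L_y=G_0(-;\Spec F^s)
\]
is an additive functor to $\Gamma_y$-lattices, that is, to finite free $\Lambda$-modules with an action of a finite quotient of $\Gamma_y$.

\subsection{Adding one point}\label{ss:point}

Let $U\subset Y$ be open and let $y$ be a generic point of $Y\setminus U$. Let $S$ run over the irreducible open neighbourhoods of $y$ in $(Y\setminus U)_{\rm red}$. The sets $U\cup S$ are open in $Y$, and we denote by $\bM(U,y)$ the filtered colimit of the categories $\bM(U\cup S)$. Let $\bker$ be its full subcategory of objects that vanish over $U$.

If $S$ is small, the reduced preimage $\sA_S$ of $S$ in $\sA$ is smooth over $k$ and \'etale over $S$. It is an object of $\bker$. The graph of the closed immersion $\iota:\sA_S\to\sA$ defines morphisms $\iota_*:\sA_S\to\sA$ and $\iota^*:\sA\to\sA_S$.

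\begin{lemma}\label{l:local}
\begin{enumerate}[(i)]
\item The functor $\bM(U,y)\to\bM(U)$ is full. A morphism $\sA\to\sB$ that vanishes over $U$ has the form $\iota_*\gamma\iota^*$ with $\gamma:\sA_S\to\sB_S$.
\item If $J\in\bker$ is a summand of $\sA$, then the restriction of $\iota^*$ to $J$ is a split monomorphism.
\item The functor $L_y$ is fully faithful on $\bker$.
\item The map $L_y(\iota_*)$ is bijective, and $L_y(\iota^*\iota_*)$ is multiplication by $\lambda_{-1}(\sN^\vee)$, where $\sN$ is the normal bundle of $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the localization sequence
\[
G_0(\sA_S\times_S\sB_S)\to G_0(\sA\times_{U\cup S}\sB)\to G_0(\sA_U\times_U\sB_U)\to0 ,
\]
and the fact that $\iota_*\gamma\iota^*$ is represented by $(\iota\times\iota)_*\gamma$.

(ii) Apply (i) to the projector onto $J$.

(iii) By (ii) it is enough to consider $\Hom(\sA_S,\sB_S)$, which in the colimit is $G_0(\sA_y\times_F\sB_y)_\Lambda$. By the projection formula, a class acts on $L_y$ by pulling back to $\sG=(\sA_y\times_F\sB_y)\otimes_FF^s$, multiplying and pushing forward. Since $R(H\times H')=\Hom(R(H),R(H'))$, this rule identifies $G_0(\sG)_\Lambda$ with $\Hom_\Lambda(L_y\sA_S,L_y\sB_S)$. The index of $\psi\boxtimes\psi'$ divides $m(\psi)m(\psi')$, so it is invertible in $\Lambda$. Hence $G_0(\sA_y\times_F\sB_y)_\Lambda$ is the module of Galois invariants.

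(iv) These are d\'evissage and the self-intersection formula.
\end{proof}

We will use the theorem of Evans \cite{E} that a module with semilocal endomorphism ring can be cancelled from direct sums. It carries over to any additive category, by applying $\Hom(M,-)$ with $M$ the sum of the objects involved.

\begin{theorem}\label{t:compare}
Let $\Lambda=\ZZ_{(p)}$. Two objects $M$, $M'$ of $\bM(Y)$ are isomorphic if and only if $L_yM\cong L_yM'$ as $\Gamma_y$-lattices for every $y\in Y$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Let $U$ be a maximal open subset over which the objects are isomorphic, and suppose that $Y\setminus U$ has a generic point $y$. By Lemma \ref{l:local}(i), an isomorphism over $U$ and its inverse lift to $f:M\to M'$ and $f':M'\to M$ in $\bM(U,y)$. Moreover $1-f'f=vu$ for some $u:M\to J$ and $v:J\to M$ with $J\in\bker$. Then $(f,u):M\to M'\oplus J$ is a split monomorphism, invertible over $U$. Therefore
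\[
M\oplus J'\cong M'\oplus J,\qquad J'\in\bker .
\]
The endomorphism ring of a lattice is finite over $\ZZ_{(p)}$, hence semilocal. So we may apply $L_y$ and cancel to get $L_yJ'\cong L_yJ$. By Lemma \ref{l:local}(iii), $J'\cong J$ and this object has semilocal endomorphism ring. Cancelling it gives $M\cong M'$ over some $U\cup S$, a contradiction.
\end{proof}

\section{Coherent sheaves on the extended quotient}\label{s:Z}

\subsection{Local groups}

If a finite group $C$ of order invertible in $k$ acts linearly on a vector space $E$, let $C^r$ be the subgroup generated by the elements that act trivially or as reflections. Then $E/C^r$ is an affine space, on which $C/C^r$ acts freely in codimension one, and linearly in suitable coordinates. Thus $C/C^r$ is the local fundamental group of the smooth locus of $E/C$ at the origin.

\begin{definition}
For $H\subset\GL(V)$ and $g\in H$, put $\pi_g=C(g)/C(g)^r$, where $C(g)$ acts on $V^g$. Let $b(H)$ be the product of the primes dividing some $|\pi_g|$. For an orbifold $\sX$, let $b(\sX)$ be the least common multiple of the $b(H)$, where $H$ runs over the stabilizers of closed points, acting on the tangent spaces.
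\end{definition}

The value of $b$ on a product of linear groups is the least common multiple of its values on the factors. If $H_v$ is the stabilizer of a vector, then $b(H_v)$ divides $b(H)$, because $C_v\cap C^r=(C_v)^r$ by Steinberg's theorem. Taking $g=1$, we see that the primes dividing $[H:H^r]$ divide $b(H)$.

Let $\sX$ be an orbifold with coarse space $Y$. Its \emph{extended quotient} $Z$ is the coarse space of the inertia stack. \'Etale locally on $Y$ we have $\sX=[V/H]$ and $Z=\coprod_{[g]}V^g/C(g)$. So $Z$ is normal and finite over $Y$, with separable residue field extensions. Let $q:\sZ\to Z$ be its canonical stack (\cite[Proposition 2.8]{V1}, \cite{GS}). It is a $Y$-stack with coarse space $Z$, and its stabilizers are the groups $\pi_g$.

\subsection{The object $M(Z)$}

In this subsection $b(\sX)$ is invertible in $\Lambda$, so that $\sZ$ is split by Lemma \ref{l:index}. We cut out what is called the geometric part of its $K$-theory in \cite{VV}. A nilpotence statement like the one used below is proved in \cite{TV}.

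\begin{lemma}\label{l:idem}
There is an idempotent $\varepsilon\in K_0(\sZ)_\Lambda$ whose character on every geometric stabilizer is $1$ at the identity and $0$ elsewhere.
\end{lemma}

\begin{proof}
Let $n$ be the least common multiple of the orders of the stabilizers. On a component of dimension $d$, evaluate the symmetric polynomial
\[
n^{-d}\prod_{j=1}^d(1+x_j+\dots+x_j^{n-1})
\]
on the tangent bundle by means of $\lambda$-operations. The stabilizers act faithfully on the tangent spaces, so the resulting class $\theta$ has the required characters.

The class $\alpha=\theta^2-\theta$ vanishes on every residual gerbe. By localization, multiplication by $\alpha$ lowers the filtration of $G_0(\sZ)_\Lambda$ by dimension of support. So $\alpha$ is nilpotent, and $\theta$ is congruent to an idempotent modulo $\alpha$.
\end{proof}

The class $\Delta_*\varepsilon$ is an idempotent endomorphism of $\sZ$. We denote its image in $\bM(Y)$ by $M(Z)$.

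\begin{proposition}\label{p:MZ}
For every noetherian $Y$-scheme $T$, the pushforward
\[
q_*:G_i(M(Z);T)=\varepsilon\,G_i(\sZ_T)_\Lambda\longrightarrow G_i(Z_T)_\Lambda
\]
is bijective. In particular $L_yM(Z)$ is the permutation lattice on the geometric fibre of $Z$ over $y$.
\end{proposition}

\begin{proof}
We prove the same for $\sZ\times_ZT'\to T'$, where $T'$ is any noetherian $Z$-scheme. Both $q_*$ and $\varepsilon$ are compatible with d\'evissage, localization sequences and passage to generic points. By noetherian induction we are reduced to a gerbe $q:\sG\to\Spec F$ over a field, with stabilizer $\pi$ of order $n$ invertible in $\Lambda$.

We claim that $x\mapsto n\varepsilon q^*x$ is the inverse map. Since $n\varepsilon$ has the character of the regular representation, $q_*(n\varepsilon q^*x)=x$. On $\sG\times_F\sG$ the classes $n\,\varepsilon\boxtimes\varepsilon$ and $\Delta_*\varepsilon$ have the same character on $\pi\times\pi$, so they are equal. Using them as kernels gives $n\varepsilon q^*q_*(\varepsilon z)=\varepsilon z$.
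\end{proof}

\section{Reflection groups}\label{s:refl}

\subsection{Characters and conjugacy classes}

For an irreducible reflection group $W$ put $\bar N(W)=N(W)/W\Gm$. This group is determined in \cite[3.13]{BMM}; see also \cite[\S3]{MM}. It is
\begin{itemize}
\item $\fS_3$ for $G(4,2,2)$ and $G(2,2,4)$;
\item the alternating group $\mathfrak A_4$ for $G(3,3,3)$;
\item cyclic of order $\gcd(e,n)$ for the other $G(m,e,n)$ with $n\ge3$;
\item of order at most $2$ in all remaining cases.
\end{itemize}
It acts faithfully on $\Irr W$ \cite[Proposition 3.1]{MM}.

For a coset $a\in N(W)/W$, let $\Cl(a)$ be the set of $W$-conjugacy classes contained in $a$.

\begin{proposition}\label{p:normalizer}
Let $W\subset\GL(V)$ be a reflection group and $N=N(W)$.
\begin{enumerate}[(i)]
\item There is an algebraic representation $\Sigma$ of $N$ whose restriction to $W$ is the sum $\bigoplus_{\chi\in\Irr W}\Sigma_\chi$ of all irreducible representations, each taken once.
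\item There is an $N$-equivariant family of bijections $\Cl(a)\to(\Irr W)^a$, indexed by the $a\in N/W$ of finite order invertible in $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $W$ is irreducible.

We begin by describing $G(3,3,3)$. Its quotient by the centre is $\mathbb F_3^2\rtimes\{\pm1\}$. Six irreducible representations, namely $1$, $V$, $V^\vee$ and their twists by $\det$, extend to $N$. The other four have dimension two and correspond, through their kernels, to the lines in $\mathbb F_3^2$. Six conjugacy classes, those of $z$ and $zs$ with $z$ central and $s$ a reflection, are determined by their eigenvalues. The other four again correspond to the lines. So $\Irr W\cong\Cl W$ as $N$-sets. The group $\mathfrak A_4$ permutes the four lines faithfully, hence with stabilizers of order three.

(i) Extend $\chi\in\Irr W$ to $W\Gm$ by extending its central character to $\Gm$. This extension is invariant under the stabilizer $N_\chi$ of $\chi$. The obstruction to extending it further to $N_\chi$ lies in $H^2(N_\chi/W\Gm,k^*)$, which is zero if the Sylow subgroups of $N_\chi/W\Gm$ are cyclic. This covers everything except the six representations of $G(3,3,3)$ treated above. Now induce from $N_\chi$ to $N$, for one $\chi$ in each orbit.

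(ii) It suffices to show that $\Cl(a)$ and $(\Irr W)^a$ are isomorphic as sets with an action of the centralizer of $a$ in $N/W$. This centralizer acts through a subgroup $\Theta\subset\bar N(W)$. The characters of the $\Sigma_\chi$ with $\chi\in(\Irr W)^a$, restricted to the coset $a$, form a basis of the functions on $\Cl(a)$, and $\Theta$ permutes them. So the two $\Theta$-sets have the same permutation character. This is enough if $\Theta$ is cyclic.

Suppose that $\Theta$ is not cyclic. If $a$ is nontrivial in $\bar N(W)$, then $W=G(3,3,3)$ and $a$ has order two in $\mathfrak A_4$. In that case $\Theta$ acts trivially on $(\Irr W)^a$, hence on both sets. Otherwise multiplication by a scalar reduces us to $a=1$, and only $G(4,2,2)$ and $G(2,2,4)$ remain. For these, the transposition in $\fS_3$ induced by $G(m,1,n)$ moves exactly four conjugacy classes, hence also exactly four characters. So neither set has a free orbit. The other three transitive $\fS_3$-sets have linearly independent characters, and the claim follows.

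In general, $N$ is the product of $\GL(V^W)$ and of wreath products of the normalizers of the irreducible factors $W_j\subset\GL(V_j)$. For (i), take the tensor product of the representations attached to the factors, with the symmetric groups permuting the isomorphic ones. For (ii), let $l(j)$ be the length of the orbit of $j$ under $a$, and let $a_j\in N(W_j)/W_j$ be the restriction of $a^{l(j)}$ to $V_j$. Sending $x\in a$ to the classes of the $x^{l(j)}|_{V_j}$ identifies $\Cl(a)$ with the $a$-invariant elements of $\prod_j\Cl(a_j)$. Likewise $(\Irr W)^a$ is the set of $a$-invariant elements of $\prod_j(\Irr W_j)^{a_j}$. The bijections for the factors are equivariant, so they can be chosen compatibly with all isomorphisms between factors. Their product is the required bijection.
\end{proof}

Let $H\subset\GL(V)$ be arbitrary, and put $W=H^r$ and $A=H/W$. Then $N(H)\subset N(W)$, and part (ii) gives an $N(H)$-equivariant bijection
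\begin{equation}\label{e:pairs}
\Cl H\cong\{(a,\chi)\in A\times\Irr W\mid a\chi=\chi\}/A .
\end{equation}

\begin{corollary}\label{c:lattice}
If $\Lambda=\ZZ_{(p)}$ and $p\nmid[H:H^r]$, then $R(H)_\Lambda\cong\Lambda[\Cl H]$ as $N(H)$-modules.
\end{corollary}

\begin{proof}
Let $\Lambda'=\Lambda[\zeta]$, where $\zeta$ is a primitive root of unity of order $|A|$. To a representation $\psi$ of $H$ attach the function whose value at $(a,\chi)$ is the character of $\Hom_W(\Sigma_\chi,\psi)$ at $a$. This is an $N(H)$-equivariant map from $R(H)\otimes\Lambda'$ to the $\Lambda'$-valued functions on the set \eqref{e:pairs}. By Clifford theory it is the sum, over the $A$-orbits in $\Irr W$, of the character maps of the stabilizers $A_\chi$. These are bijective by the orthogonality relations, as $|A|$ is invertible.

Since $\Lambda'$ is free over $\Lambda$, some positive multiples of the two lattices are isomorphic. By the Krull--Schmidt theorem the lattices are isomorphic over $\ZZ_p$, and hence over $\ZZ_{(p)}$ \cite[\S30]{CR}.
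\end{proof}

\subsection{Computation of $b$}

\begin{theorem}\label{t:table}
For an irreducible reflection group $W$, the primes dividing $b(W)$ are given by \eqref{e:table}. For each such prime $p$ there are a parabolic subgroup $W'\subset W$ and $g\in W'$ such that
\begin{enumerate}[(a)]
\item the pointwise stabilizer of $V^g$ has type $A_1$ or $A_2$;
\item the group $\pi_g$, computed in $W'$, is abelian of order divisible by $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work over $\CC$. For $g\in W$, let $P$ and $Q$ be the pointwise stabilizers of $V^g$ and $(V^g)^\perp$, and let $\bar C$ be the image of $C(g)$ in $\GL(V^g)$. Then
\[
Q\subset\bar C^r\subset\bar C\subset N_W(P)/P,\qquad\pi_g=\bar C/\bar C^r,
\]
and $\bar C$ contains the scalars of $W$. We may assume that $g\ne1$ and $\dim V^g\ge2$, so groups of rank at most two contribute nothing. For the exceptional groups we use the types and numbers of parabolic subgroups listed in \cite[Appendix C]{OT}. They give the orders of $N_W(P)/P$.

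\smallskip\noindent
\emph{The groups $G(m,e,n)$.} After conjugating in $G(m,1,n)$, we may assume that the cycles of $g$ with trivial cycle product are permutation matrices. If $r_l$ of them have length $l$, then
\[
\prod_lG(m/e,1,r_l)\subset\bar C\subset\prod_lG(m,1,r_l).
\]
So $|\pi_g|$ divides a power of $e$. For $g=(1\,2\cdots n-1)$ and $n\ge3$ we have $P=\fS_{n-1}$ and
\[
\bar C=\{\diag(s,t)\mid s,t\in\mu_m,\ s^{n-1}t\in\mu_{m/e}\}.
\]
This group has order $m^2/e$. Its subgroups $s=1$ and $t=1$ have orders $m/e$ and $(m/e)\gcd(e,n-1)$. So $\pi_g$ is abelian of order $e/\gcd(e,n-1)$.

Applied to the parabolic subgroups $G(m,e,3)$ and $G(m,e,4)$, this produces all the primes in the first two rows. For $n=3$ the only other elements to consider are the diagonal reflections, and for them $\bar C=G(m,1,2)$. It also produces the listed primes for $G_{29}$, $G_{33}$, $G_{34}$, $E_6$, $E_7$ and $E_8$. Indeed, the first has the parabolic subgroup $G(4,4,3)$, the next two have $G(3,3,3)$, and the last five have $G(2,2,4)$.

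\smallskip\noindent
\emph{The real exceptional groups.} Here $\bar C=N_W(P)/P$ by \cite[Theorem 1.1]{KPR}. By Howlett's tables \cite{H}, this group is generated by reflections of $V^g$ for $H_3$, $H_4$ and $F_4$. For $E_6$, $E_7$ and $E_8$ its reflection subgroup has index a power of $2$.

\smallskip\noindent
\emph{$G_{24}$ and $G_{27}$.} The element $g$ is a reflection, and $|\bar C|$ is $8$ and $24$ respectively. The group $Q$ contains $-g$, which acts as $-1$ on $V^g$. The only parabolic subgroups of rank two with this property have type $B_2$. So $\bar C=Q$ for $G_{24}$, while $\bar C=Q\times\mu_3$ and $\pi_g=\ZZ/3$ for $G_{27}$.

\smallskip\noindent
\emph{$G_{25}$ and $G_{26}$.} In the usual coordinates $G_{26}=G_{25}\times\{\pm1\}$ contains $G(3,1,3)$, and $G_{25}$ is defined by $\det^3=1$. If $g$ has order three, we may take $g=\diag(1,1,\omega)$. Then $|\bar C|$ is $18$ and $36$ respectively. On $V^g$ the reflections in $\mu_3^2$ together with $-(1\,2)$ generate a group of order $18$, and adding $(1\,2)$ gives order $36$. If $g\in G_{26}$ has order two, then $|\bar C|=72$, and $-g\in Q$ forces $Q=G_4$. So $\bar C=G_4\times\mu_3=G_5$. In all cases $\pi_g=1$.

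\smallskip\noindent
\emph{Excluding primes for $G_{29}$ and $G_{31},\dots,G_{34}$.} The field of definition $K$ is $\QQ(\sqrt{-1})$ for $G_{29}$ and $G_{31}$, and $\QQ(\sqrt{-3})$ for the others. Let $p$ be prime to the number of roots of unity in $K$, and let $h\in C(g)$ have $p$-power order. Suppose that $h$ preserves each irreducible factor $P_j$ of $P$ and is trivial in each $\bar N(P_j)$. On the space of $P_j$ it then acts as an element of $P_j$ times a root of unity in $K$. By the choice of $p$ it follows that $h\in P\times Q$, so $h$ is trivial in $\pi_g$.

The rank of $P$ is at most four, and at most two for $G_{29}$ and $G_{31}$. So the supposition holds unless $p=3$, $W=G_{31}$, $P=G(4,2,2)$ and $h$ has order three in $\bar N(P)$. In that case $h$ moves all non-central classes of $P$. Hence $g$ is scalar on $(V^g)^\perp$, and $\bar C=N_W(P)/P$ has order $96$. The subgroup $G(4,2,4)\subset G_{31}$ shows that $\bar C$ contains $G(4,1,2)$, with index three. It is not normal in $\bar C$, because $\bar N(G(4,1,2))=1$ and it contains the roots of unity of $K$. So $\bar C^r=\bar C$.

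This finishes $G_{29}$, $G_{33}$ and $G_{34}$, and excludes the odd primes for $G_{31}$.

\smallskip\noindent
\emph{The prime $2$ for $G_{31}$.} Let $P$ have type $A_2$ and let $g\in P$ have order three. Then $\bar C=N_W(P)/P$ has order $24$. By the previous step its elements of order three lie in $Q$, so $Q$ has type $A_2$. Thus $\bar C=Q\times\mu_4$, $\bar C^r=Q\times\mu_2$ and $\pi_g=\ZZ/2$.

\smallskip\noindent
\emph{$G_{32}$.} The centre is $\mu_6$. If $P$ contains a scalar of $(V^g)^\perp$, then $Q$ contains the inverse scalar of $V^g$. It follows that $(P,Q)$ is $(\mu_3,G_{25})$, $(G_4,G_4)$ or $(\mu_3^2,\mu_3^2)$. The orders of $N_W(P)/P$ are $1296$, $72$ and $72$. In the first two cases $\bar C=Q\mu_6$ is the reflection group $G_{26}$ or $G_5$.

In the third case $N_W(P)/P$ normalizes $Q$, so it is monomial over $K$, and it must be $G(6,1,2)$. The subgroup $\bar C$ has index at most two and contains $\pm Q$. The only such subgroup not generated by reflections is $Q\rtimes\langle j\rangle$, with $j^2=-1$. If it occurred, $g$ would have distinct eigenvalues on $(V^g)^\perp$. A lift $u\in C(g)$ of $j$ would be diagonal there, with entries in $\mu_6$. Then $u^6\in Q$ would act as $-1$ on $V^g$, which is impossible.
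\end{proof}

\begin{proposition}\label{p:bound}
Let $H\subset\GL(V)$ and $W=H^r$. Then $b(H)$ divides $[H:W]\,b(W)$.
\end{proposition}

\begin{proof}
Put $Y=V/H$ and $A=H/W$. To a finite $Y$-scheme $B$ with separable residue field extensions attach the function $[B]$ that sends $y\in Y$ to the class of the geometric fibre in the Burnside ring of $\Gamma_y$. The classes of irreducible normal $B$ are linearly independent. To see this, evaluate a relation at the generic point of a maximal image, and recall that a normal $B$ is determined by its function field.

Let $Z_H$ and $Z_W$ be the extended quotients of $[V/H]$ and $[V/W]$, and put
\[
Z^*=\{(a,z)\in A\times Z_W\mid az=z\}/A .
\]
Over a point with stabilizer $H_v$, the geometric fibre of $Z^*$ is
\[
\{(a,c)\in A_v\times\Cl W_v\mid ac=c\}/A_v,\qquad A_v=H_v/W_v,
\]
and $W_v=(H_v)^r$. By \eqref{e:pairs} and the case $a=1$ of Proposition \ref{p:normalizer}(ii), this is isomorphic to $\Cl H_v$ as a Galois set. So $[Z_H]=[Z^*]$.

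For $w\in W$, the group $\Pi=C_H(w)/C_W(w)^r$ acts linearly on the affine space $E=V^w/C_W(w)^r$. The prime factors of $|\Pi|$ divide $[H:W]\,b(W)$. Call the fixed spaces of subgroups of $\Pi$ \emph{flats}. Then $[Z^*]$ is a sum of classes $[B/\Pi']$, for various $w$, where $B$ is a union of flats stable under a subgroup $\Pi'\subset\Pi$. Let $E_0$ be a maximal flat in $B$, with stabilizer $\Pi''\subset\Pi'$. Let $B'$ be the union of the flats in $B$ that are not $\Pi'$-translates of $E_0$. Then
\[
[B/\Pi']=[B'/\Pi']+[E_0/\Pi'']-[(E_0\cap B')/\Pi''] .
\]
By induction on the number of flats, $[Z^*]$ is an integral combination of classes of normal varieties of the form $E_0/\Pi''$. So every component of $Z_H$ is one of them, and its local fundamental groups are subquotients of the corresponding $\Pi$.
\end{proof}

\section{$G$-theory of an orbifold}\label{s:main}

In this section $\sX$ is an orbifold with coarse space $Y$ and extended quotient $Z$.

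\subsection{The fibres}

Let $y\in Y$, and let $S$ be a small open subset of its closure. Over $F^s$ the gerbe $\sX_y$ becomes $BH$, and the normal bundle of $\sX_S$ becomes a faithful representation $V$ of $H$, defined over $k$. At a general closed point of $S$ the stabilizer is $H$ and the tangent space is $V\oplus k^{\dim S}$. So $b(H)$ divides $b(\sX)$, and $H$ is a reflection group if $Y$ is smooth.

The geometric fibre of $Z$ over $y$ is $\Cl H$. The group $\Gamma_y$ acts on $R(H)$ and on $\Cl H$ through the same outer automorphisms of $H$. They preserve the class of $V$, so they are induced by $N(H)$.

\begin{lemma}\label{l:split}
If $[H:H^r]$ is invertible in $\Lambda$ for all stabilizers $H$, then $\sX$ is split.
\end{lemma}

\begin{proof}
The isomorphisms from $V$ to the normal bundle that carry $H$ to the inertia group form an $N(H)$-torsor over $\sX_y$. So the representation $\Sigma$ of Proposition \ref{p:normalizer}(i), for $W=H^r$, gives a vector bundle $\sE$ on $\sX_y$. Let $\rho:\sX_y\to\sG$ be the rigidification along $W$. Then $\rho_*\mathcal End(\sE)$ is the algebra of functions on a finite \'etale cover $\sG'\to\sG$ with fibre $\Irr W$. The functor $\rho_*\mathcal Hom(\sE,-)$ is an equivalence between coherent sheaves on $\sX_y$ and on $\sG'$, compatible with extension of $F$; over $F^s$ this is Clifford theory. The stabilizers of $\sG'$ are subgroups of $H/W$, so Lemma \ref{l:index} applies.
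\end{proof}

When $b(\sX)$ is invertible in $\Lambda$, we therefore have two objects $\sX$ and $M(Z)$ of $\bM(Y)$, with
\begin{equation}\label{e:fibres}
L_y\sX=R(H)_\Lambda,\qquad L_yM(Z)=\Lambda[\Cl H].
\end{equation}

\subsection{An extension lemma}

The cancellation used in Theorem \ref{t:compare} is not available over $\ZZ[1/b]$. To replace it, we identify the summand of $\sX$ supported over $S$. Put
\[
\Rell(H)=\lambda_{-1}(V^\vee)\,R(H)_\Lambda .
\]
The character of $\lambda_{-1}(V^\vee)$ at $g$ is $\det(1-g^{-1})$. So $\Rell(H)$ consists of characters supported on $\Ell H$, and its rank is $|\Ell H|$.

\begin{lemma}\label{l:extend}
Let $b(\sX)$ be invertible in $\Lambda$, let $U$ and $y$ be as in \S\ref{ss:point}, and suppose that $\sX\cong M(Z)$ over $U$.
\begin{enumerate}[(i)]
\item The submodule $\Rell(H)$ is a direct summand of $R(H)_\Lambda$, and as $\Gamma_y$-lattices
\[
R(H)_\Lambda\cong\Rell(H)\oplus\Lambda[\Cl H\setminus\Ell H].
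\]
\item If $\Rell(H)\cong\Lambda[\Ell H]$ as $\Gamma_y$-lattices, then $\sX\cong M(Z)$ in $\bM(U,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $U\cup S$ write $Z=Z'\sqcup Z''$, where $Z''$ is the union of the components lying over $S$. The component through the class of $g\in H$ has dimension $\dim S+\dim V^g$. Hence
\[
L_yM(Z')=\Lambda[\Cl H\setminus\Ell H],\qquad L_yM(Z'')=\Lambda[\Ell H].
\]

We claim that a composite $M_1\to M(Z')\to M_2$ is zero if both morphisms vanish over $U$. By Lemma \ref{l:local}(i) it factors through the endomorphism $\iota^*\varepsilon\iota_*$ of $\sZ'_S$. This acts on $L_y$ as multiplication by $\varepsilon\lambda_{-1}(\sN^\vee)$, where $\sN$ has positive rank. The character of the second factor vanishes at the identity, and that of the first vanishes elsewhere. So the product is zero, and Lemma \ref{l:local}(iii) proves the claim.

Lift the isomorphism over $U$ and its inverse to $f:M(Z')\to\sX$ and $f':\sX\to M(Z')$. By the claim $(1-f'f)^2=0$, so $f'f$ is invertible. Therefore
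\[
\sX\cong M(Z')\oplus J,\qquad J\in\bker .
\]
By the claim again, the endomorphism $\iota^*\iota_*$ of $\sX_S$ equals its component $\sX_S\to J\to\sX_S$. By Lemma \ref{l:local}, on $L_y$ the first arrow is surjective, the second is split injective, and the composite is multiplication by $\lambda_{-1}(V^\vee)$. So $L_yJ\cong\Rell(H)$, and (i) follows. In case (ii), Lemma \ref{l:local}(iii) gives $J\cong M(Z'')$.
\end{proof}

\begin{proposition}\label{p:integral}
For every $n\ge0$ the following hold.
\begin{enumerate}
\item[$(A_n)$] If $W\subset\GL(V)$ is a reflection group of rank at most $n$ and $b(W)$ is invertible in $\Lambda$, then $\Rell(W)\cong\Lambda[\Ell W]$ as $N(W)$-modules.
\item[$(B_n)$] If the stabilizers of $\sX$ are reflection groups of rank at most $n$ and $b(\sX)$ is invertible in $\Lambda$, then $\sX\cong M(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement $(A_0)$ is trivial. By Lemma \ref{l:extend}(ii), applied to a maximal open subset over which $\sX\cong M(Z)$, $(A_n)$ implies $(B_n)$. It remains to deduce $(A_n)$ from $(A_{n-1})$ and $(B_{n-1})$.

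If $V^W\ne0$, both modules vanish. Otherwise both are tensor products of the corresponding modules for the irreducible factors, and $N(W)$ is a product of wreath products. So we may assume that $W$ is irreducible of rank $n$. Then $N(W)$ acts through $\bar N=\bar N(W)$.

The group $\tilde W=\{u\in N(W)\mid(\det u)^{|W|}=1\}$ is finite, contains $W$ and maps onto $\bar N$. Choose a smooth connected affine variety $B$ with a free action of $\tilde W/W$, and consider
\[
\sX=[(V\times B)/\tilde W].
\]
Its stabilizers are parabolic subgroups of $W$, so it is an orbifold with $b(\sX)=b(W)$. Let $y$ be the generic point of the image of $0\times B$, and let $U$ be the complement of this image. Then $(B_{n-1})$ applies over $U$, and $\Gamma_y$ acts through a surjection onto $\bar N$. Lemma \ref{l:extend}(i) and Proposition \ref{p:normalizer}(ii) give an isomorphism of $\bar N$-lattices
\[
\Rell(W)\oplus\Lambda[\Cl W\setminus\Ell W]\cong\Lambda[\Ell W]\oplus\Lambda[\Cl W\setminus\Ell W].
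\]

If $\bar N$ is cyclic of order invertible in $\Lambda$, then $\Lambda[\bar N]$ is a product of Dedekind rings, and we can cancel by Steinitz's theorem. If $|\bar N|=2$ is not invertible, every lattice is a sum of trivial, sign and regular lattices \cite[\S34]{CR}. The multiplicities are determined by the rank and the Tate cohomology, so again we can cancel. By Theorem \ref{t:table}, the primes dividing $\gcd(e,n)$ divide $b(G(m,e,n))$ when $n\ge3$. So only the three groups with non-cyclic $\bar N$ remain.

For $G(3,3,3)$ and $G(2,2,4)$, the classes in $\Ell W$ are distinguished by their eigenvalues. So both modules are trivial, of the same rank.

The group $G(4,2,2)$ has three classes of reflections, which $\fS_3$ permutes naturally. The set $\Ell W$ consists of their multiples by $\sqrt{-1}$ and of three scalars. Let $x_j$ be the linear character equal to $-1$ on the $j$th class of reflections and to $1$ on the other two. The eight products $\prod_{j\in I}(1-x_j)$, for $I\subset\{1,2,3\}$, together with $\lambda_{-1}(V)$ and $\lambda_{-1}(V^\vee)$, form a basis of $R(W)$. After omitting the products with $|I|\le1$, we are left with six characters supported on $\Ell W$. They form a basis of $\Rell(W)$, since that is a direct summand of rank six by Lemma \ref{l:extend}(i). The group $\fS_3$ permutes three of them naturally and fixes the other three, just as it acts on $\Ell W$.
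\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{t:main}
Let $\sX$ be an orbifold with coarse space $Y$ and extended quotient $Z$. Suppose that either
\begin{enumerate}[(i)]
\item $\Lambda=\ZZ_{(p)}$ for a prime $p\nmid b(\sX)$, or
\item $Y$ is smooth and $\Lambda=\ZZ[1/b(\sX)]$.
\end{enumerate}
Then $\sX\cong M(Z)$ in $\bM(Y)$. Consequently, for every noetherian $Y$-scheme $T$ and every $i\ge0$,
\[
G_i(\sX\times_YT)_\Lambda\cong G_i(Z\times_YT)_\Lambda .
\]
\end{theorem}

\begin{proof}
In case (i), combine \eqref{e:fibres}, Corollary \ref{c:lattice} and Theorem \ref{t:compare}. In case (ii), use Proposition \ref{p:integral}. The last statement follows from Proposition \ref{p:MZ}.
\end{proof}

\begin{theorem}\label{t:sharp}
Suppose that $Y$ is smooth and that the prime $p$ divides $b(\sX)$. Then there is no finite $Y$-scheme $Z^\sharp$ such that the groups $G_0(\sX_T)\otimes\ZZ_{(p)}$ and $G_0(Z^\sharp_T)\otimes\ZZ_{(p)}$ are isomorphic for all noetherian $Y$-schemes $T$.
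\end{theorem}

\begin{proof}
Put $\Lambda=\ZZ_{(p)}$, and note that $p$ is invertible in $k$. Pushforward along a finite universal homeomorphism is then bijective on $G_i(-)_\Lambda$. Indeed, localization reduces this to a purely inseparable field extension, for which both composites of pullback and transfer are multiplication by the degree.

Suppose that $Z^\sharp$ exists. Let $y$ be a closed point with stabilizer $H$. Taking $T=y$ shows that $Z^\sharp$ has $|\Cl H|$ points over $y$. For $T=\Spec\sO^h_{Y,y}$, the stack $\sX_T$ is the quotient of a regular local scheme by $H$, so $G_0(\sX_T)=R(H)$. On the other hand, the rank of $G_0$ of a scheme is at least its number of irreducible components. Hence, for every closed point $z\in Z^\sharp$, the ring $\sO^h_{Z^\sharp,z}$ has a single minimal prime and
\begin{equation}\label{e:point}
G_0(\sO^h_{Z^\sharp,z})_\Lambda\cong\Lambda .
\end{equation}
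In particular the normalization of $Z^\sharp_{\rm red}$ is a universal homeomorphism. So we may assume that $Z^\sharp$ is normal.

For $j=0,1,2$, let $Y_j$ be the locus where the stabilizer has type $A_j$. It is smooth of codimension $j$, and the fibres of $Z^\sharp$ over it have $j+1$ points. We claim that each irreducible component $D$ of the closure $\bar Y_j$ is the image of exactly one component of $Z^\sharp$, and that this component is generically bijective over $D$. Being normal, it then maps by a universal homeomorphism to the normalization of $D$.

For $j=0$ the claim is clear, and this component has one point in every fibre. The other components have no point over $Y_0$ and together one point over each point of $Y_1$. This gives the claim for $j=1$. Transversally to $Y_2$ the divisor $\bar Y_1$ is a cusp, which is unibranch. So the components just found account for one more point over each point of $Y_1\cup Y_2$. The remaining ones have no point over $Y_0\cup Y_1$ and together one point over each point of $Y_2$. This gives the claim for $j=2$. The same argument applies to $Z$.

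By Theorem \ref{t:table}, there is a closed point $z\in Z$, on one of the components just described, whose local group $\pi_g$ is abelian of order divisible by $p$. By the claim and \eqref{e:point}, $G_0(\sO^h_{Z,z})_\Lambda\cong\Lambda$. But $G_0$ of a normal domain maps onto the sum of $\ZZ$ and the divisor class group. Here the class group is $\Hom(\pi_g,k^*)$, which has $p$-torsion. This is a contradiction.
\end{proof}

\section{An application to the equivariant $K$-theory of varieties}\label{s:equi}

\begin{theorem}\label{t:equi}
Let a finite group $G$, of order invertible in $k$, act faithfully on a smooth connected quasi-projective variety $X$. For a closed point $x$, let $W_x\subset G_x$ be the subgroup generated by the reflections of $T_xX$. Let $b$ be the product of the primes that divide some $[G_x:W_x]$ or are listed in \eqref{e:table} for an irreducible factor of some $W_x$. Then for all $i\ge0$
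\[
K_i^G(X)\otimes\Lambda\cong\bigoplus_{[g]}G_i\big(X^g/C(g)\big)\otimes\Lambda
\]
for $\Lambda=\ZZ_{(p)}$ with $p\nmid b$. If $X/G$ is smooth, this holds for $\Lambda=\ZZ[1/b]$.
\end{theorem}

\begin{proof}
As $X$ is smooth, $K_i^G(X)=G_i([X/G])$. By Theorem \ref{t:table} and Proposition \ref{p:bound}, $b([X/G])$ divides $b$. Apply Theorem \ref{t:main} with $T=Y$.
\end{proof}

We close with three examples.

\begin{example}
Let $T$ be a quasi-projective $k$-scheme, possibly singular, carrying line bundles with sections $(L_l,s_l)$. Let $r_l$ be positive integers invertible in $k$. The $L_l$ are pulled back from line bundles on a product of projective spaces. Let $Y$ be the total space of their sum, so that the sections define a map $T\to Y$. The root stack $\sX$ of $Y$ along the coordinate divisors has $b(\sX)=1$, and $\sX_T$ is the root stack of $T$. Theorem \ref{t:main} gives back the integral formula of \cite[Theorem 3.32]{DK} for $T$.
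\end{example}

\begin{example}
Let $k=\CC$ and let $G$ be a Weyl group with coroot lattice $Q^\vee$. The quotient of the torus $X=\Gm\otimes Q^\vee$ is an affine space, and the stabilizers are real reflection groups. So \eqref{e:main} holds over $\ZZ[1/2]$. For $E_8$, inverting $|G|$ would mean inverting $2$, $3$, $5$ and $7$.

Now let $X=C\otimes Q^\vee$, where $C$ is an elliptic curve and $G$ has type $D_n$. By \cite{L} the quotient is a singular weighted projective space with weights $1$ and $2$. So $[G_x:W_x]\le2$ for all $x$, and \eqref{e:main} holds at every odd prime.
\end{example}

\begin{example}
For $G=G(3,3,3)$ acting on $X=\mathbb A^3$ we have $K_0^G(X)=\ZZ^{10}$. One of the ten components of $Z$ is the cone over a twisted cubic, so $G_0(Z)$ maps onto $\ZZ^{10}\oplus\ZZ/3$. Thus \eqref{e:main} holds over $\ZZ[1/3]$ and fails at $3$.

Theorem \ref{t:compare} still applies at such primes. Let $\sX$ be any three-dimensional orbifold with smooth coarse space. Then $Z$ has finitely many singular points $z_j$; let $c_j$ be the number of conjugacy classes of the local group at $z_j$. For every $\Lambda$, the stack $\sX$ is split by Lemma \ref{l:split}, and $\sZ$ is split because its nontrivial stabilizers occur at closed points. Add to $\sX$ a set of $c_j-1$ points over the image of each $z_j$. By Corollary \ref{c:lattice} the result has the same lattices $L_y$ as $\sZ$. So for every prime $p$
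\[
\Big(K_i(\sX)\oplus K_i(k)^{\oplus\sum_j(c_j-1)}\Big)\otimes\ZZ_{(p)}\cong K_i(\sZ)\otimes\ZZ_{(p)} .
\]
\end{example}

\end{document}
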